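\documentclass{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\emph{Proof.}}{\hfill $\Box$ \par\medskip}

\newcommand{\etal}{\emph{et al.}}
\newcommand{\Vis}{\mathord{\it Vis}}
\newcommand{\wt}{\mathord{\it wt}}

\title{On Light Bounded-Degree Spanners of the Visibility Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a set $P$ of $n$ points in the plane and a set $S$ of non-crossing segments between them that block visibility. We prove that for every $\epsilon\in(0,1)$ the visibility graph $\Vis(P,S)$ contains a $(1+\epsilon)$-spanner whose weight is $O(\epsilon^{-2})$ times that of a minimum spanning tree. The same spanner has $O(n/\epsilon)$ edges, and a vertex incident to $c$ segments of $S$ has degree $O(c+1/\epsilon)$. All three bounds are optimal in the worst case, and they also hold among polygonal obstacles.
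\end{abstract}

\section{Introduction}
In a geometric graph $G$, each edge is a straight segment and weighs as much as it is long. We write $\wt(G)$ for the total weight of $G$ and $d_G(u,v)$ for the length of a shortest path from $u$ to $v$. A spanning subgraph $H$ is a \emph{$t$-spanner} of $G$ if $d_H\leq t\cdot d_G$, and the least such $t$ is its \emph{spanning ratio}. No spanner of a connected graph weighs less than a minimum spanning tree, and the ratio of the two weights is the \emph{lightness} of the spanner. The complete graph on $n$ points in the plane has long been known to have $(1+\epsilon)$-spanners whose lightness depends only on $\epsilon$~\cite{DHN93,NS07}. Le and Solomon~\cite{LS19} proved that the greedy spanner has lightness $O(\epsilon^{-2}\log\epsilon^{-1})$. They also proved that, for $\epsilon=\Omega(1/n)$, some point sets require lightness $\Omega(\epsilon^{-2})$ and $\Omega(n/\epsilon)$ edges. We ask whether light spanners still exist when edges have to avoid obstacles.

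To be precise, let $P$ be a set of $n$ points, called \emph{vertices}, and let $S$ be a set of pairwise non-crossing segments between vertices, called \emph{constraints}. The \emph{visibility graph} $\Vis(P,S)$ joins two vertices whenever the segment between them crosses no constraint. Its edges, which include the constraints, are \emph{visibility edges}. We look for spanners of $\Vis(P,S)$, so no new vertices may be introduced, and we measure lightness against a minimum spanning tree of $\Vis(P,S)$. The number of constraints incident to a vertex $v$ is denoted by $c(v)$.

Among polygonal obstacles, $(1+\epsilon)$-spanners of linear size go back to Clarkson~\cite{C87}, and those of bounded degree to Das~\cite{D97}. Bose, Fagerberg, van Renssen and Verdonschot~\cite{BFRV} gave a plane 2-spanner of $\Vis(P,S)$ and a plane 6-spanner with degrees at most $c(v)+6$, and van Renssen and Wong~\cite{RW21} adapted their approach to polygonal obstacles. A plane spanner can be made light by a theorem of Alth\"ofer~\etal~\cite{ADDJS93}, but the corners of a square show that plane graphs cannot reach a spanning ratio below $\sqrt2$. The light spanners known for minor-free graphs~\cite{BLW17} and doubling metrics~\cite{G15} do not apply either, as visibility graphs can have large cliques and unbounded doubling dimension. De Berg, Bose and Theocharous~\cite{BBT26} recently obtained light geodesic spanners through the doubling dimension, under a fatness assumption on the domain. If paths may turn where two visibility edges cross, Klein's subset spanner~\cite{K06}, applied to the arrangement of these edges, has lightness $O(\epsilon^{-4})$, but it is not a subgraph of $\Vis(P,S)$. To our knowledge, it has remained open whether visibility graphs have $(1+\epsilon)$-spanners whose lightness is bounded by any function of $\epsilon$.

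We show that they do, with lightness $O(\epsilon^{-2})$, $O(n/\epsilon)$ edges and degrees $O(c(v)+1/\epsilon)$ simultaneously (Theorem~\ref{theo:Main}). The proof builds on the method of Bose~\etal~\cite{BFRV}. They split cones along constraints, replace blocked segments by convex chains, and show that the resulting graph is plane. With narrow cones, the edges of each single direction still form a plane graph. If we declare the edges of the minimum spanning tree to be additional constraints, each of these plane graphs contains the tree and can be made light. The difficulty lies with the edges that cross the tree. We use convex chains either to move a large part of such an edge off the tree, or to merge it with others into one path that the crossed tree edge pays for. Bounding the weight one direction at a time is also the strategy of Bhore and T\'oth~\cite{BT22} for unconstrained Steiner spanners, where a crossing can simply be made a vertex.

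\section{Preliminaries}
Throughout, no three vertices are collinear. Two segments \emph{cross} if they share exactly one point and this point is interior to both. To cover polygonal obstacles as well, we allow any of the open faces of the plane graph $(P,S)$ to be declared \emph{obstacles}. A segment between two arbitrary points is \emph{free} if it crosses no constraint, meets no obstacle, and has no vertex in its interior. Its endpoints are then said to \emph{see} each other. The edges of $\Vis(P,S)$ are the free segments between vertices. We assume that this graph is connected, which is automatic if no face is an obstacle. If a free segment is not contained in a constraint, then its interior is disjoint from all constraints.

Fix an integer $k\geq26$ and let $\delta=\tan(\pi/k)$, so that $\pi/k\leq\delta\leq1/8$. We divide the directions into $k$ equal intervals, called \emph{classes}. We rotate them so that no line through two vertices is parallel to the boundary of a class or perpendicular to its bisector. Each class has its own coordinates: $y$ is measured along the bisector, and $x$ is the perpendicular coordinate \emph{divided by $\delta$}. Words such as higher and left refer to the class under discussion. The \emph{cone} of a point $u$ is
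\[ C^u=\{z: |x(z)-x(u)|\leq y(z)-y(u)\}, \]
and its \emph{negative cone} is the reflection of $C^u$ through $u$.

A polygonal path is \emph{rising} if $y$ never decreases along it. Its \emph{height} is the total increase in $y$, and its \emph{sway} is the total variation of $x$. Lengths are always those of the original plane. Hence a rising path of height $h$ and sway $s$ has length between $h$ and $h+\delta s$.

As in~\cite{BFRV}, the constraints incident to a vertex $u$ cut $C^u$ into closed \emph{subcones}, and they cut its negative cone into \emph{negative subcones}. Over all classes, $u$ has $k+c(u)$ subcones of each kind. In each subcone of $C^u$, take the lowest vertex $v\neq u$ that $u$ sees, if there is one. If $uv$ is not a constraint, we call it a \emph{cone edge} of the class, directed from $u$ to $v$, and we write $h(uv)=y(v)-y(u)$. In this case $v$ lies in only one subcone of $u$. The \emph{cone graph} consists of all constraints and the cone edges of all classes.

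\section{Spanning Ratio of the Cone Graph}
This section establishes that the cone graph is a spanner and that each of its classes is plane. The first fact is essentially due to Clarkson~\cite{C87} (see also~\cite{BR19}), and the second is an affine version of an argument in~\cite{BFRV}. We include the short proofs, since our setting differs slightly. We begin with the convex chain lemma of Bose~\etal~\cite[Lemma~1]{BFRV}.

For non-collinear points $a,w,b$, let $K$ be the convex hull of $a$, $b$, and all vertices other than $w$ in the closed triangle $awb$. The \emph{chain} from $a$ to $b$ with \emph{apex} $w$ is the part of the boundary of $K$ that faces $w$. Its \emph{nodes} are $a$, $b$, and all vertices on it. Its \emph{pocket} is the interior of the triangle minus $K$.

\begin{lemma}\label{lem:Chain}
Suppose that $aw$ and $wb$ are free, that at least one of them is not contained in a constraint, and that no constraint containing $w$ meets the interior of triangle $awb$. Then the pocket meets no vertex, constraint or obstacle, consecutive nodes see each other, and $w$ sees every node.
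\end{lemma}
\begin{proof}
The pocket contains no vertex by definition. Suppose that a constraint contains a point $z$ of the pocket. It leaves the pocket in both directions from $z$. It cannot do so at $w$ or in the interior of the free segments $aw$ and $wb$. So it leaves at two points of $K$, which gives $z\in K$, a contradiction. Thus the pocket lies in a single face. This face contains the interior of $aw$ or of $wb$, so it is not an obstacle. A constraint crossing an edge of the chain would enter the pocket, so these edges are free. The open segment from $w$ to a node other than $a$ and $b$ lies in the pocket.
\end{proof}

By convexity, the edge vectors of the chain are nonnegative combinations of $w-a$ and $b-w$, and they turn monotonically from the first of these directions toward the second. Their sum is $(w-a)+(b-w)$. Hence the chain has no more sway than the path $awb$, and it is rising if that path is. It is also strictly shorter than that path.

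\begin{corollary}\label{cor:Tighten}
Consider a rising path of free segments between two vertices, in which every corner is a vertex or lies on no constraint. Then the two vertices are joined by a rising path of visibility edges with no greater sway.
\end{corollary}
\begin{proof}
Take a corner $w$ that is not a vertex, with neighbors $a$ and $b$. Replace $awb$ by the chain with apex $w$, or by $ab$ if the three points are collinear. All new corners are vertices, so we can repeat this until no such $w$ remains.
\end{proof}

\begin{theorem}\label{theo:Cone}
The cone graph is a $(1+4\delta)$-spanner of $\Vis(P,S)$.
\end{theorem}
\begin{proof}
We show by induction on $|uz|$ that the ends of each visibility edge $uz$ are joined by a path of length at most $(1+4\delta)|uz|$. We may assume that $uz$ is not in the cone graph. Choose the class with $z\in C^u$, let $v$ be the lowest vertex that $u$ sees in the subcone containing $z$, and let $h=y(v)-y(u)$. Then $uv$ is in the cone graph and $|uv|\leq(1+\delta)h$.

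Apply Lemma~\ref{lem:Chain} to the chain from $v$ to $z$ with apex $u$. Its nodes lie in the same subcone and are seen by $u$, so none is lower than $v$. Hence the chain lies in triangle $vqz$, where $q$ is the point of $uz$ with $y(q)=y(v)$. Being convex, it has length at most $|vq|+|qz|\leq 2\delta h+|uz|-h$. In particular, the induction hypothesis applies to its edges. We obtain a path of length at most
\[ (1+\delta)h+(1+4\delta)\bigl(|uz|-(1-2\delta)h\bigr)\leq(1+4\delta)|uz|, \]
where the inequality uses $\delta\leq1/8$.
\end{proof}

\noindent We now turn to planarity.

\begin{lemma}\label{lem:Shield}
No interior point of a cone edge $uv$ sees a vertex $z\neq u$ that lies in $C^u$ and is lower than $v$.
\end{lemma}
\begin{proof}
Suppose that the interior point $p$ sees such a vertex $z$. Apply Lemma~\ref{lem:Chain} to the chain from $u$ to $z$ with apex $p$, and let $z'$ be the node after $u$. This vertex is seen by $u$ and lies in triangle $upz$, so it is in $C^u$ and lower than $v$. The pocket meets no constraint, so no constraint leaves $u$ strictly between $uv$ and $uz'$. Thus $z'$ is in the subcone containing $v$, contrary to the choice of $v$.
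\end{proof}

\begin{lemma}\label{lem:Plane}
The cone edges of one class, together with the constraints, form a plane graph.
\end{lemma}
\begin{proof}
Only two cone edges could cross. Suppose that $uv$ and $u'v'$ cross at $p$, with $v'$ lower than $v$. Then $p$ sees $v'$, and $v'\in C^p\subseteq C^u$. This contradicts Lemma~\ref{lem:Shield}.
\end{proof}

\section{Bounding the Degree}
In this section, we replace the cone edges that enter a vertex by a graph of small degree. This general plan is standard~\cite{ADMSS95,D97}. We carry it out inside the canonical sequences of Bose~\etal~\cite{BFRV}. Walking along such a sequence, as they do, can lose a constant factor because the walk goes up and down. We build rising paths of small sway instead.

Fix a class, a vertex $v$, and a negative subcone of $v$. Its \emph{canonical sequence} $u_1,u_2,\dots$ lists the vertices $u$ of that subcone for which $uv$ is a cone edge of the class, in angular order around $v$ from left to right.

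\begin{lemma}\label{lem:Canonical}
The $x$-coordinates increase along a canonical sequence. If $i<j$ and every member strictly between $u_i$ and $u_j$ is lower than both, then $u_iu_j$ is a visibility edge.
\end{lemma}
\begin{proof}
We first treat consecutive members, following~\cite[Lemma~4]{BFRV}. Apply Lemma~\ref{lem:Chain} to the chain from $u_i$ to $u_{i+1}$ with apex $v$. The node after $u_i$ is not in $C^{u_i}$, since it would then be a visible vertex lower than $v$ in the same subcone. Likewise, the node before $u_{i+1}$ is not in $C^{u_{i+1}}$. The edge directions turn clockwise within the range from $v-u_i$ to $u_{i+1}-v$. It follows that every edge of the chain satisfies $\Delta x>|\Delta y|$. In particular, $x(u_i)<x(u_{i+1})$.

Suppose that the chain has an interior node $z$. Then $z$ sees $v$, we have $v\in C^z$, and $zv$ is not a constraint. Let $z'$ be the lowest vertex that $z$ sees in the subcone containing $v$. The chain meets $C^z$ only in $z$, so $zz'$ starts into the pocket and does not meet the chain again. By Lemma~\ref{lem:Plane}, it crosses neither $u_iv$ nor $u_{i+1}v$. Hence $z'=v$, which puts $z$ between $u_i$ and $u_{i+1}$ in the sequence, a contradiction. So the chain is the visibility edge $u_iu_{i+1}$, and the pocket is the whole interior of triangle $u_ivu_{i+1}$.

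Now let $j>i+1$ be as in the statement. For $i<l<j$, the ray from $v$ through $u_l$ meets $u_iu_j$ before it reaches $u_l$. So the interior of $u_iu_j$ is covered by the pockets just described and the interiors of the cone edges $u_lv$. It is therefore free.
\end{proof}

We construct a graph $D$ by starting from the constraints and processing every canonical sequence as follows. Join its highest member, the \emph{top}, to $v$. For each member to the right of the top, let its \emph{parent} be the nearest higher member to its left, as in a Cartesian tree~\cite{V80}. Let $z_1,\dots,z_s$ be the children of a member $z$, from left to right. We add the path $z_1z_2\cdots z_s$ and the edge $z_sz$. We also add $z_rz$, where $r$ is the largest index with
\[ x(z_r)\leq \tfrac12\bigl(x(z)+x(z_s)\bigr). \]
If there is no such index, we set $r=0$ and omit this edge. The members to the left of the top are treated symmetrically.

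The children of $z$ are the members, to its right and before the next member higher than $z$, that are higher than everything between $z$ and themselves. Thus they get higher from left to right, and all members between $z_i$ and $z_{i+1}$ are lower than $z_i$. By Lemma~\ref{lem:Canonical}, all added edges are visibility edges.

\begin{theorem}\label{theo:Degree}
$D$ is a $(1+15\delta)$-spanner of $\Vis(P,S)$ in which each vertex $u$ has degree at most $6k+7c(u)$.
\end{theorem}
\begin{proof}
A member other than the top has at most two edges to siblings, one to its parent, and two to children. The top has at most four edges to children and one to $v$. A vertex $u$ belongs to at most $k+c(u)$ sequences and gets at most five edges from each. It also gets at most one edge for each of its $k+c(u)$ negative subcones, and it has $c(u)$ constraints. This proves the degree bound.

Let $uv$ be a cone edge of height $h$. By symmetry, assume that $u$ is not to the left of the top of its sequence. We climb through the ancestors of $u$ to the top and then move to $v$. To get from a child $z_i$ to its parent $z$, we follow $z_i,z_{i+1},\dots$ until we reach $z_r$ or $z_s$, and then move to $z$. The resulting path is rising. We charge the rightward movement of each such step to an interval of $x$-coordinates.

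\textbf{Case (a):} If $i=r$, there is no rightward movement.

\textbf{Case (b):} If $i>r$, it is $x(z_s)-x(z_i)\leq x(z_i)-x(z)$. We charge $[x(z),x(z_i)]$.

\textbf{Case (c):} If $i<r$, it is $x(z_r)-x(z_i)\leq x(z_s)-x(z_r)$. We charge $[x(z_r),x(z_s)]$.

The intervals of Case~(b) have disjoint interiors and lie to the left of $x(u)$. A later sibling of $z_i$ is higher than $z_i$, so it lies to the right of $z_i$ and all its descendants. Hence an interval of Case~(c) lies to the right of $x(u)$ and of all intervals charged before it. All vertices involved are in the negative cone of $v$ and at least as high as $u$, so their $x$-coordinates are within $h$ of $x(v)$. The total rightward movement on the way to the top is therefore at most $2h$. The net displacement on the way to the top is at most $2h$, and the last edge has sway at most $h$. So the path has sway at most $2\cdot2h+2h+h=7h$, and $d_D(u,v)\leq(1+7\delta)|uv|$. Theorem~\ref{theo:Cone} completes the proof, since $(1+4\delta)(1+7\delta)\leq1+15\delta$.
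\end{proof}

\section{Bounding the Weight Without Crossings}
Let $M$ be a minimum spanning tree of $\Vis(P,S)$. In this section, we approximate the visibility edges that do not cross $M$. We use the following theorem of Alth\"ofer~\etal~\cite{ADDJS93}: every connected planar graph with positive edge weights has a $(1+\delta)$-spanner, computable in polynomial time, whose weight is at most $1+2/\delta$ times that of its minimum spanning tree.

\begin{lemma}\label{lem:Tree}
No two segments of $S\cup M$ cross.
\end{lemma}
\begin{proof}
Only two edges of $M$ that are not constraints could cross. Suppose that $ab$ and $a'b'$ cross at $p$. Removing them leaves three components, and we may name the ends so that $b$ and $a'$ are in the same one. By Lemma~\ref{lem:Chain}, the chains with apex $p$ from $a$ to $a'$ and from $b$ to $b'$ consist of visibility edges. They reconnect the components, and their total length is less than $|ab|+|a'b'|$. This contradicts the minimality of $M$.
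\end{proof}

We may therefore use $S\cup M$ as a set of constraints, keeping the same obstacles.

\begin{theorem}\label{theo:NoCrossing}
$\Vis(P,S)$ has a subgraph $H_0$ of weight $O(k^2)\cdot\wt(M)$ such that $d_{H_0}(a,b)\leq(1+6\delta)|ab|$ for every visibility edge $ab$ that crosses no edge of $M$.
\end{theorem}
\begin{proof}
Build the cone graph of $\Vis(P,S\cup M)$. By Lemma~\ref{lem:Plane}, the cone edges of one class together with $S\cup M$ form a plane graph. This graph contains $M$, so it has a $(1+\delta)$-spanner of weight at most $(1+2/\delta)\wt(M)$. Let $H_0$ be the union of these $k$ spanners. By Theorem~\ref{theo:Cone}, its spanning ratio with respect to $\Vis(P,S\cup M)$ is at most $(1+\delta)(1+4\delta)\leq1+6\delta$.
\end{proof}

\section{Bounding the Weight With Crossings}
In this section, we extend $H_0$ to a light spanner of the whole visibility graph. Cone edges are again defined with respect to $S$ alone. It will be enough to provide for a constant fraction of each of them.

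Let $A=768$ and $B=2304$. A graph $H$ \emph{serves} a cone edge $uv$ of height $h$ if $\Vis(P,S)$ contains a rising path from $u$ to $v$ with the following two properties:
\begin{itemize}
\item Its sway is at most $Ah$.
\item It has a subpath of height at least $h/B$, every edge $ab$ of which satisfies $d_H(a,b)\leq(1+6\delta)|ab|$.
\end{itemize}

Suppose that a cone edge $e$ crosses an edge $f$ of $M$ at $p$. Then $f$ is not a constraint, and it is not horizontal by our choice of the classes. Consider the two rays that go upward from $p$ along $e$ and along $f$. Let $\varphi=2y+x$ if the ray along $f$ is the right one, and $\varphi=2y-x$ otherwise. The rate $d\varphi/dy$ is between 1 and 3 along $e$, and it is larger along $f$ than along $e$.

Let $\ell=h(e)/8$. The \emph{upper sail} of $e$ at $p$ is the closed triangle cut off from the two rays by the line $\varphi=\varphi(p)+\ell$. We denote its corner on the ray along $e$ by $m$, and its corner on the ray along $f$ by $p'$ (see Figure~\ref{fig:Sail}). The lowest point of this sail is $p$, its highest point is $m$, and each of its points differs from $p$ by at most $\ell$ in both coordinates. The \emph{lower sail} is its reflection through $p$, with corners named in the same way. A sail is \emph{empty} if it contains no vertex. In that case $m$ is interior to $e$ and $p'$ is interior to $f$.

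\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.9]
\fill[gray!25] (0,0)--(0.4,2)--(2.933,0.733)--cycle;
\draw (0.4,2)--(2.933,0.733);
\draw (-0.24,-1.2)--(0.64,3.2);
\draw[very thick] (-2,-0.5)--(4.4,1.1);
\draw[dashed] (1.2,0.3)--(0.4,2);
\fill (-0.24,-1.2) circle (2pt) node[left] {$u$};
\fill (0.64,3.2) circle (2pt) node[left] {$v$};
\fill (-2,-0.5) circle (2pt);
\fill (4.4,1.1) circle (2pt);
\node[above left] at (0,0) {$p$};
\node[left] at (0.4,2) {$m$};
\node[below] at (2.933,0.733) {$p'$};
\node[below] at (1.2,0.3) {$w$};
\node[above] at (-1.4,-0.35) {$f$};
\node[right] at (0.53,2.65) {$e$};
\end{tikzpicture}
\end{center}
\caption{The upper sail of $e=uv$ at $p$, not to scale. The point $w$ is used in Lemma~\ref{lem:Bridge}}
\label{fig:Sail}
\end{figure}

\begin{lemma}\label{lem:Anchor}
If a sail is not empty and its corner $m$ is interior to $e$, then it contains a vertex $a$ that sees both $p$ and $m$. If $pm$ crosses no edge of $M$, then neither does $am$.
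\end{lemma}
\begin{proof}
Let $z=p'$ if $p'$ is interior to $f$, and otherwise let $z$ be the end of $f$ on $pp'$. Apply Lemma~\ref{lem:Chain} to the chain from $m$ to $z$ with apex $p$. Either $z$ is a vertex, or triangle $mpz$ is the whole sail and the chain has an interior node. In both cases the node $a$ after $m$ is a vertex, and it sees $p$ and $m$. If $pm$ crosses no edge of $M$, then Lemma~\ref{lem:Chain} also applies to this chain with constraints $S\cup M$. Indeed, the only one of them that contains $p$ is $f$, and $f$ avoids the interior of the triangle.
\end{proof}

\begin{lemma}\label{lem:NoSail}
$H_0$ serves every cone edge that has no empty sail.
\end{lemma}
\begin{proof}
Let $e=uv$ be such an edge, of height $h$. We may assume that $u$ is the origin and that $x(v)\geq0$.

We first show that no edge of $M$ crosses $e$ at a point $p$ with $h/4\leq y(p)\leq3h/4$. One of the two sails at such a point would lie on the left side of $e$. Every point $z$ of this sail has $h/8\leq y(z)\leq7h/8$ and $x(z)\geq x(p)-h/8\geq-y(z)$. Being on or to the left of $e$, it also has $x(z)\leq y(z)$. So the sail lies in $C^u$, above $u$ and below $v$. By Lemma~\ref{lem:Anchor}, it contains a vertex that $p$ sees. This contradicts Lemma~\ref{lem:Shield}.

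If $M$ crosses $e$ below $y=h/4$, let $p$ be the highest such crossing. Let $m$ be the corner of its upper sail on $e$, and let $a$ be the vertex given by Lemma~\ref{lem:Anchor}. If there is no such crossing, set $p=a=m=u$. In the same way, define $\bar p$, $\bar m$ and a vertex $b$ from the lower sail at the lowest crossing above $y=3h/4$, or set them all to $v$. The path
\[ u,\ p,\ a,\ m,\ \bar m,\ b,\ \bar p,\ v \]
is rising, consists of free segments, and has sway at most $h+6\ell\leq2h$. Its part from $a$ to $b$ has height at least $y(\bar m)-y(m)\geq5h/8-3h/8=h/4$. This part crosses no edge of $M$, and each of $m$ and $\bar m$ is a vertex or lies on no segment of $S\cup M$.

Apply Corollary~\ref{cor:Tighten} to this part with constraints $S\cup M$, and to the other two parts with constraints $S$. By Theorem~\ref{theo:NoCrossing}, the resulting path shows that $H_0$ serves $e$.
\end{proof}

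For each remaining cone edge, choose one empty sail. We put two edges in the same \emph{family} if they agree in their class, the crossed edge $f$, the function $\varphi$, and whether the sail is upper or lower. Each edge of $M$ gives at most $4k$ families.

In the next two lemmas we use only that the edges of a family are visibility edges with empty sails, that they do not cross each other (Lemma~\ref{lem:Plane}), and that they satisfy $|\Delta x|\leq|\Delta y|$. These facts are preserved by the maps $(x,y)\mapsto(-x,-y)$ and $(x,y)\mapsto(-x,y)$. So is being served, after reversing paths where needed. We may thus assume that the sails are upper sails and that $\varphi=2y+x$.

We write $u_e$ and $v_e$ for the lower and upper ends of $e$, and $p_e$, $m_e$, $p'_e$, $\ell_e$ for the data of its sail. Let $I_e$ be the subsegment of $p_ep'_e\subseteq f$ on which
\[ \varphi(p_e)+\ell_e/4\leq\varphi\leq\varphi(p_e)+\ell_e/2. \]

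\begin{lemma}\label{lem:Comparable}
If $e$ and $g$ belong to the same family and $I_e$ meets $I_g$, then $h(g)\leq48\,h(e)$.
\end{lemma}
\begin{proof}
We may assume that $\ell_e<\ell_g/2$. Since the two subsegments meet,
\[ \varphi(p_g)<\varphi(p_g)+\ell_g/4-\ell_e/2\leq\varphi(p_e)<\varphi(p_g)+\ell_g/2. \]
So $p_e$ is interior to the side $p_gp'_g$ of the sail of $g$. Both edges continue upward to the left of $f$, so $e$ enters this sail. It cannot end there, because the sail is empty. It cannot cross $g$ or meet $f$ again, so it reaches the third side. Hence $\ell_g/2\leq\varphi(v_e)-\varphi(p_e)\leq3h(e)$. The claim follows from $\ell_g=h(g)/8$.
\end{proof}

We divide a family into \emph{groups} by the usual greedy rule for stabbing intervals. Among the edges not yet in a group, take the edge $g$ for which the upper end $w$ of $I_g$ is lowest. All remaining edges $e$ with $w\in I_e$ form a new group, with \emph{leader} $g$. The subsegments $I_g$ of different leaders are disjoint. The function $\varphi$ varies by $h(g)/32$ along $I_g$ and by at most $(2+1/\delta)|f|$ along $f$. Summing over the leaders of the family, we get
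\begin{equation}\label{eq:Leaders}
\sum_g h(g)\leq32\,(2+1/\delta)\,|f|.
\end{equation}

\begin{lemma}\label{lem:Bridge}
For each group, with leader $g$, there is a path of visibility edges of length $O(h(g))$ such that any graph containing this path serves all edges of the group.
\end{lemma}
\begin{proof}
Let $w$ be the point that defines the group. It is interior to $f$, so it lies on no constraint. Let $\hat h$ be the largest height in the group. By Lemma~\ref{lem:Comparable}, all heights in the group are at least $\hat h/48$.

For each edge $e$ of the group, consider the rising paths $u_ep_ew$ and $wm_ev_e$. Each has sway at most $h(e)+2\ell_e\leq2\hat h$. Their segments are free. For $wm_e$ this follows from Lemma~\ref{lem:Chain}, because the pocket of the chain from $m_e$ to $p'_e$ with apex $p_e$ is the interior of the sail. Replace the two paths by the chains with apices $p_e$ and $m_e$. Let $a_e$ be the node before $w$ on the first chain and $b_e$ the node after $w$ on the second. These are vertices that $w$ sees. The chains give rising paths of visibility edges from $u_e$ to $a_e$ and from $b_e$ to $v_e$, each with sway at most $2\hat h$.

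Let $Q^-$ be the convex hull of $w$ and all points $u_e,p_e$ of the group. Let $Q^+$ be the convex hull of $w$ and all points $m_e,v_e$. Then $a_e\in Q^-$ and $b_e\in Q^+$. The point $w$ is the unique highest point of $Q^-$ and the unique lowest point of $Q^+$, and both sets stay within $2\hat h$ of $w$ in each coordinate.

Among the vertices that $w$ sees, let $a$ be the highest in $Q^-$ and $b$ the lowest in $Q^+$. Applying Corollary~\ref{cor:Tighten} to $awb$ gives a rising path of visibility edges from $a$ to $b$, which we call the \emph{bridge} of the group. Its height and its sway are at most $4\hat h$, so its length is $O(h(g))$.

Next, we connect each edge $e$ of the group to the bridge. If $a_e\neq a$, apply Lemma~\ref{lem:Chain} to the chain from $a_e$ to $a$ with apex $w$. Its edge directions turn monotonically from the upward vector $w-a_e$ toward the downward vector $a-w$. So once the chain descends, it keeps descending. But its nodes are vertices of $Q^-$ that $w$ sees, so its last node $a$ is the highest. The chain is therefore rising, and its sway is at most $4\hat h$. The same argument gives a rising path from $b$ to $b_e$ with sway at most $4\hat h$. Altogether, we have a rising path of visibility edges through
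\[ u_e,\ a_e,\ a,\ b,\ b_e,\ v_e \]
that contains the bridge and has sway at most $16\hat h\leq A\,h(e)$.

It remains to bound the height of the bridge from below. Let $W_e$ be the convex wedge at $w$ between the rays through $p'_e$ and $m_e$. The upward direction of $e$ is $(m_e-w)+(w-p_e)$, which is a direction of this wedge, so $v_e\in W_e$. These wedges share the ray along $f$ and lie on the same side of $f$. Hence the widest one, say $W_{e^*}$, contains $Q^+$. The part of $W_{e^*}$ where $\varphi\leq\varphi(m_{e^*})$ is triangle $wm_{e^*}p'_{e^*}$, which lies in an empty sail. Since $b$ is a vertex,
\[ \varphi(b)-\varphi(w)>\varphi(m_{e^*})-\varphi(w)\geq\ell_{e^*}/2. \]

Finally, we claim that $3y-\varphi=y-x$ attains its minimum over $Q^+$ at $w$. We can get from $w$ to $m_e$ or $v_e$ by moving up and to the left along a level line of $\varphi$ until we reach $e$, and then moving up along $e$. Neither move decreases $y-x$, so the claim follows by convexity. Consequently,
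\[ y(b)-y(a)\geq y(b)-y(w)\geq\frac{\varphi(b)-\varphi(w)}{3}\geq\frac{h(e^*)}{48}\geq\frac{\hat h}{48^2}\geq\frac{h(e)}{B} \]
for every edge $e$ of the group.
\end{proof}

Let $H$ be the union of $H_0$ and the bridges of all groups. By Lemmas~\ref{lem:NoSail} and~\ref{lem:Bridge}, $H$ serves every cone edge. The next proof is a form of the familiar argument in which the length saved on one part of a path pays for the detours on the rest (see~\cite{NS07}).

\begin{theorem}\label{theo:Light}
If $\delta\leq1/(4AB)$, then $H$ is a $(1+O(\delta))$-spanner of $\Vis(P,S)$ of weight $O(k^2)\cdot\wt(M)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:Bridge} and~(\ref{eq:Leaders}), the bridges of one family of $f$ have total length $O(k)\cdot|f|$. Each edge $f$ of $M$ has at most $4k$ families. Together with Theorem~\ref{theo:NoCrossing}, this proves the weight bound.

Let $t$ be the spanning ratio of $H$. It is finite, because $H_0$ connects the ends of every edge of $M$. We may assume that $t\geq1+6\delta$. Let
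\[ \rho=t(1+A\delta)-\frac{t-1-6\delta}{B}, \]
and note that $\rho\geq1+6\delta$. Let $uv$ be a cone edge of height $h$. The path by which it is served has length at most $(1+A\delta)h$. Each edge of this path can be replaced by a path in $H$ at most $t$ times as long, and on a subpath of length at least $h/B$ the factor is only $1+6\delta$. Hence $d_H(u,v)\leq\rho h\leq\rho|uv|$. Constraints do not cross $M$, so by Theorem~\ref{theo:NoCrossing} they are also approximated within a factor $\rho$. Theorem~\ref{theo:Cone} and the inequality $(1+4\delta)(1+A\delta)\leq1+2A\delta$ now give
\[ t\leq(1+4\delta)\rho\leq t(1+2A\delta)-\frac{t-1-6\delta}{B}. \]
Rearranging, we find that $t\leq(1+6\delta)/(1-2AB\delta)=1+O(\delta)$.
\end{proof}

\noindent Combining Theorems~\ref{theo:Degree} and~\ref{theo:Light} gives our main result.

\begin{theorem}\label{theo:Main}
Let $P$ be a set of $n$ points with no three collinear, and let $S$ be a set of non-crossing constraints, possibly with some faces declared obstacles, such that $\Vis(P,S)$ is connected. For every $\epsilon\in(0,1)$, the graph $\Vis(P,S)$ has a $(1+\epsilon)$-spanner with lightness $O(\epsilon^{-2})$ and $O(n/\epsilon)$ edges, in which each vertex $v$ has degree $O(c(v)+1/\epsilon)$.
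\end{theorem}
\begin{proof}
Replace every edge of $H$ by a shortest path between its ends in $D$, and take the union of these paths. This multiplies both the weight and the spanning ratio by at most $1+15\delta$. The result is a subgraph of $D$, so each vertex $v$ has degree at most $6k+7c(v)$. Since $|S|\leq3n$, it has $O(kn)$ edges. Now take $k=\lceil\gamma/\epsilon\rceil$ for a sufficiently large absolute constant $\gamma$.
\end{proof}

\begin{corollary}
Each bound in Theorem~\ref{theo:Main} is optimal in the worst case, up to a constant factor.
\end{corollary}
\begin{proof}
Take $S=\emptyset$ and the point sets of Le and Solomon~\cite{LS19} for spanning ratio $1+2\epsilon$, perturbed slightly into general position. Their $(1+\epsilon)$-spanners have lightness $\Omega(\epsilon^{-2})$ and $\Omega(n/\epsilon)$ edges, and hence maximum degree $\Omega(1/\epsilon)$.

For the term $c(v)$, let $c\geq3$ constraints of length 10 leave a vertex $v$ at roughly equal angles. Place a vertex at distance 1 from $v$ in each of the $c$ wedges. These vertices do not see each other, so a path from one of them to $v$ is either the direct edge or has length at least 10. Every 2-spanner therefore has degree at least $c$ at $v$.
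\end{proof}

\section{Conclusion}
Visibility graphs have $(1+\epsilon)$-spanners whose weight, size and degree are all asymptotically optimal. In particular, constraints and polygonal obstacles do not raise the worst-case lightness above the lower bound for the unobstructed plane.

Several questions remain. Every step of our construction takes time polynomial in $n$ and $1/\epsilon$ on a real RAM, whereas the spanner of Das~\cite{D97} is computed in $O(n\log n)$ time for fixed $\epsilon$. Can the bounds of Theorem~\ref{theo:Main} be achieved that quickly? Our constants are also large, and we have not tried to reduce them. It would be useful to know whether the greedy spanner of $\Vis(P,S)$, which is much simpler to describe, has lightness $O(\epsilon^{-2})$ as well.

\end{document}
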